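# Large-Scale MIMO versus the Capacity Region of Network MIMO

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines, up to a logarithmic factor, how many antennas replace base-station (BS) cooperation at the level of Shannon capacity. We consider a Rayleigh fading downlink with $B$ BSs, $K$ single-antenna users, arbitrary path losses and a sum power constraint. In the network MIMO system, the BSs have $M$ antennas each and encode all data jointly. In the large-scale (LS) MIMO system, they have $L$ antennas each and share no data. We show that with $L=O(BM\log B+\log K)$ the LS-MIMO system achieves the entire capacity region of network MIMO, at every signal-to-noise ratio (SNR), with the same power and only local channel knowledge. At least $BM$ antennas are necessary. Schemes that treat intercell interference as Gaussian noise need $L\ge K$, even with dirty-paper coding inside each cell. With shared channel knowledge and $K\le 2^{BM}$, any fixed fraction of the region costs $\Theta(BM)$ antennas. In that case the factor $B$ serves only as array gain: if it is supplied as transmit power, $O(M/\varepsilon^2)$ antennas achieve a fraction $1-\varepsilon$ of the region, however many BSs cooperate.

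## I. Introduction

A cellular operator can fight intercell interference with backhaul or with antennas. Network MIMO connects the BSs so that they act as a single transmitter [2]. LS-MIMO leaves them separate and enlarges each array [3].

Hosseini, Yu and Adve [1] compared $B$ cooperating BSs of $M$ antennas with $B$ separate BSs of $BM$ antennas. Under zero-forcing (ZF) beamforming, equal powers, round-robin scheduling and Gamma approximations, they found that every user prefers the second system.

The case for network MIMO, however, rests on its capacity region. That region includes optimal scheduling, power control and dirty-paper coding (DPC) across cells, and it is the limit for any use of the given antennas. Cross-cell DPC requires knowledge of the other cells' data, which extra antennas do not provide. It is therefore not clear that any moderate number of antennas can replace the backhaul. This paper shows that nearly $BM$, up to a logarithmic factor and a constant, can.

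### A. Related Work

Most comparisons of cooperative and non-cooperative architectures fix the transceivers, as in [1] and the two-cell large-system analysis of [4]. A recent comparison framework is [5].

Information-theoretic comparisons are mainly asymptotic in SNR. The degrees of freedom of networks without data sharing are studied in [6]. Chan, Wang and Jafar [7] and Joudeh and Caire [8] bound the worst-case gain of cooperation in generalized degrees of freedom. They assume finite-precision channel state information (CSI) and restricted interference regimes. At finite SNR, ergodic alignment gives each link of an interference channel half of its interference-free capacity [9]. We know of no earlier result that places the finite-SNR capacity region of network MIMO inside that of a network without data sharing, for arbitrary path losses and far fewer antennas than users.

Several of our tools are known:

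- successive ZF [10];
- lattice pre-cancellation of interference, including quantized interference [11], [12];
- the signal-level view of interference [13], and the mildness of discrete interference [14];
- ergodic alignment [9], which Lemma 4 combines with a repetition pattern similar to that of [15].

### B. Main Contributions

1. **Exact inclusion.** With $150(BM\log B+\log K)$ antennas per BS, the whole capacity region of network MIMO is achieved without exchanging data or instantaneous CSI (Theorem 1). Each BS nulls its interference at some users and rounds it to a coarse grid at the others. The key step is a counting bound, which shows that no signal needs more than $O(BM\log B+\log K)$ nulls (Lemma 2).
2. **What cooperation provides.** A fraction $1-\varepsilon$ of the region is achieved with $O(M/\varepsilon^2)$ antennas, provided that the product of antennas and power is large enough (Theorem 2). With equal antennas, cooperation is worth a power gain and at most a universal constant factor in rate (Corollary 1).
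3. **Converses.** For $K\le2^{BM}$, Theorem 1 is tight up to the factor $\log B$. For fixed $\varepsilon$, Theorem 2 at equal power is tight up to a constant (Theorem 3). Coordinated beamforming, the architecture of [1], needs at least as many antennas as there are users (Theorem 4).

These are worst-case scaling laws under perfect CSI. The constants are not optimized and are not design values.

### C. Paper Organization

Section II gives an example and Section III the model. Section IV derives constraints on the rates of network MIMO. Section V states the ordering results, and Section VI concludes. The longer proofs are in the appendices.

### D. Notation

Logarithms $\log$ are to base 2. For a set $S$ of users, $R(S)=\sum_{k\in S}R_k$. We write $\Gamma_n$ for a sum of $n$ independent unit-mean exponential variables. Throughout, $B\ge2$ and

$$N=BM,\qquad \bar N=N+\log K,\qquad \Lambda=(2\ln 2)\bar N<1.4\bar N .$$

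## II. An Illustrative Example

This section is informal. Take two BSs and a large number $T$. User 0 hears only BS 1, at SNR $2^T$. User $k\ge1$ hears BS 2 at SNR $2^{TA_k}$ and BS 1 at SNR $2^{TA_k/2}$, where $1=A_0\ll A_1\ll A_2\ll\cdots$. With cooperation, user 0 receives about $T$ bits and user $k$ about $T(A_k-A_{k-1})$ bits.

Without cooperation, the signal for user 0 reaches every other user far above the noise. BS 1 can null it at only $L-1$ of them. Any remaining user that treats it as Gaussian noise loses half of its rate.

However, user 0 does not notice a correction of relative power $2^{-T}$. BS 1 can use such a correction to move its interference at user 1 onto a grid of about $2^T$ points. User 1 then loses about $T$ bits instead of $TA_1/2$. A much smaller correction, hidden below the noise of user 1, does the same for user 2.

In a general network, a correction must be nulled at the earlier users that can still hear it. We show that there are few such users.

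## III. System Model

In each slot, user $k$ receives

$$y_k=\sum_{b=1}^B\sqrt{\beta_{kb}}\,\mathbf h_{kb}^{\sf H}\mathbf x_b+z_k .$$

The path gains $\beta_{kb}\ge0$ are arbitrary. The noises and all entries of the vectors $\mathbf h_{kb}$ are independent $\mathcal{CN}(0,1)$ variables, drawn afresh in each slot. The users know the fading $\mathbf H$.

As in [1], the sum power is limited in every slot:

$$\mathbb E\Big[\sum_b\|\mathbf x_b\|^2\,\Big|\,\mathbf H\Big]\le P .$$

The expectation is over the messages, the random codebooks and any encoder randomness. We put $\rho_{kb}=\beta_{kb}P$ and $\rho_k=\max_b\rho_{kb}$.

### A. The Network MIMO System

Each BS has $M$ antennas and knows all messages and all fading. Let $\mathbf g_k\in\mathbb C^N$ stack the vectors $\sqrt{\beta_{kb}}\mathbf h_{kb}$.

By [16] and uplink-downlink duality [17], the capacity region in a given fading state consists of the vectors $R\ge0$ such that, for some $p_k\ge0$ with $\sum_kp_k\le P$,

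$$R(S)\le\log\det\Big(\mathbf I+\sum_{k\in S}p_k\mathbf g_k\mathbf g_k^{\sf H}\Big)\quad\text{for all }S. \tag{1}$$

This region is achieved by DPC. The ergodic capacity region $\mathcal C_{\rm NM}(M,P)$ consists of the fading averages of such vectors.

For fixed powers $p_k$, it contains every $R\ge0$ for which $R(S)$ is at most the mean of the right side of (1), for all $S$. Indeed, each vertex of that polymatroid is an average of per-state vertices.

### B. The LS-MIMO System

The sites and path gains are the same, but each BS has $L$ antennas, and every message bit is known to exactly one BS. The capacity region is $\mathcal C_{\rm LSM}(L,P)$.

In this definition a message may be split among BSs, and the BSs may know the whole fading sequence. Theorem 3 holds in this generality. Our schemes never split a message, and Theorem 1 uses only local, current CSI.

## IV. Rate Constraints in a Network MIMO System

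### A. An Outer Bound

**Lemma 1.** For every $R\in\mathcal C_{\rm NM}(M,P)$ there are $u_k\ge0$ with $\sum_ku_k\le\Lambda$ such that, for all $S$ and all $s_1,\dots,s_B\ge0$,

$$R(S)\le M\sum_bs_b+\sum_{k\in S}\log\Big(1+u_k\max_b\rho_{kb}2^{-s_b}\Big). \tag{2}$$

*Proof.* Let $\mathbf D=\mathrm{diag}(2^{s_b}\mathbf I_M)\succeq\mathbf I$. Replace $\mathbf I$ by $\mathbf D$ in (1) and apply Hadamard's inequality. The right side of (1) is then at most

$$\log\det\mathbf D+\sum_{k\in S}\log\big(1+p_k\mathbf g_k^{\sf H}\mathbf D^{-1}\mathbf g_k\big).$$

Let $Z=\max_k\sum_b\|\mathbf h_{kb}\|^2$, so that $\mathbf g_k^{\sf H}\mathbf D^{-1}\mathbf g_k\le Z\max_b\beta_{kb}2^{-s_b}$. Jensen's inequality gives (2) with $u_k=\mathbb E[p_kZ]/P$. Finally,

$$\sum_ku_k\le\mathbb EZ\le2\ln\mathbb Ee^{Z/2}\le2\ln(K2^N)=\Lambda. \qquad\blacksquare$$

Taking all $s_b$ equal to $s$ gives

$$R(S)\le Ns+\sum_{k\in S}\log(1+u_k\rho_k2^{-s}). \tag{3}$$

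In particular, $R_k\le\log(1+u_k\rho_k)$.

### B. Windows and Their Overlap

Fix $R$ and $(u_k)$ as in Lemma 1, and let $D_0=\log B+4$. We classify the users as follows.

- User $k$ is *weak* if $\rho_k\le1$, and *strong* otherwise. For a strong user, put $\alpha_k=\log(1+\rho_k)>1$.
- A strong user is *boosted* if $u_k>1$, and *regular* otherwise. A regular user has *slack* $\sigma_k=\alpha_k-R_k\ge0$.
- A regular user is *deep* if $\sigma_k\ge6BD_0$, and then $D_k=\sigma_k/(6B)$. All other strong users are *top* users, with $D_k=0$.

The *window* of a strong user is the interval $J_k=[D_k,\alpha_k]$. Its *duty cycle* is $\tau_k=1$ if it is boosted, and $\tau_k=\min(1,2R_k/\alpha_k)$ if it is regular.

In the scheme below, interference at user $k$ of relative power above $2^{-D_k}$ is rounded, and interference below $2^{-\alpha_k}$ is ignored. Only signals whose level falls in the window must be nulled.

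**Lemma 2.** Let $m=\lceil20N\log B+6\log K\rceil$. For every $s\ge0$,

$$\sum_{k:\,s\in J_k}\tau_k\le m .$$

*Proof.* See Appendix A.

## V. Ordering Results and Performance Evaluation

### A. Inclusion of the Entire Capacity Region

**Theorem 1.** If $L\ge150(BM\log B+\log K)$, then for all path gains and all $P$,

$$\mathcal C_{\rm NM}(M,P)\subseteq\mathcal C_{\rm LSM}(L,P).$$

Each user can be served by its strongest BS alone. Each BS forms its signal slot by slot from its own users' code symbols and its own current channel vectors.

*Proof.* See Appendix B.

The BSs need to agree only on parameters determined by the path gains and the target rates. The inclusion has no additive gap, so it orders the two systems under every nondecreasing utility of the ergodic rates.

**Remark 1.** If $\log(1+\rho_k)\le A$ for all $k$, the integral in Appendix A may be stopped at $A$. The same proof then needs only $L=O(BM\log(2+A)+\log K)$. Under a fixed SNR ceiling, the factor $\log B$ therefore disappears.

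### B. Separating Array Gain from Multiplexing

**Theorem 2.** Let $0<\varepsilon<1$. If

$$L\ge\frac{300M}{\varepsilon^2}\qquad\text{and}\qquad LP'\ge\frac{35(BM+\log K)}{\varepsilon}\,P,$$

then for all path gains,

$$(1-\varepsilon)\,\mathcal C_{\rm NM}(M,P)\subseteq\mathcal C_{\rm LSM}(L,P').$$

**Corollary 1.** For all $B$, $M$, $K$, all path gains and all $P$,

$$2^{-9}\,\mathcal C_{\rm NM}(M,P)\subseteq\mathcal C_{\rm LSM}\big(M,\,(B+M^{-1}\log K)P\big).$$

*Proof.* See Appendix C for both statements.

The first condition of Theorem 2 involves neither $B$ nor $K$. The size of the cooperating cluster enters only through the product $LP'$, so it can be paid for in antennas or in power. Unlike Theorem 1, these two results use shared CSI and the long delays of ergodic alignment.

### C. Necessary Numbers of Antennas

**Theorem 3.** Let $0\le\varepsilon<1$ and $G>0$. Suppose that $(1-\varepsilon)\mathcal C_{\rm NM}(M,P)\subseteq\mathcal C_{\rm LSM}(L,GP)$ for all $P$ and all networks with at most $BM$ users. Then

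$$L\ge\frac{(1-\varepsilon)BM}{1+\varepsilon(B-1)}\qquad\text{and}\qquad G\,(L+\log B)\ge0.7(1-\varepsilon)BM .$$

*Proof.* See Appendix D. The first inequality uses the standard outer-bound argument for X networks [6].

Let $L^*(\varepsilon)$ be the least $L$ that achieves $(1-\varepsilon)\mathcal C_{\rm NM}(M,P)$ with power $P$ in all networks with $K\le2^{BM}$. Theorems 1–3 give

$$BM\le L^*(0)\le300\,BM\log B,\qquad L^*(\varepsilon)=\Theta(BM)\ \text{ for each fixed }\varepsilon\in(0,1).$$

Conventional schemes behave differently. Call a scheme *noise-treating* if, in each slot, user $k$ is served by one BS $b_k$ with a covariance $\mathbf Q_k$, at a rate of at most

$$r_k=\log\left(1+\frac{\beta_{kb_k}\mathbf h_{kb_k}^{\sf H}\mathbf Q_k\mathbf h_{kb_k}}{1+\sum_{j:\,b_j\ne b_k}\beta_{kb_j}\mathbf h_{kb_j}^{\sf H}\mathbf Q_j\mathbf h_{kb_j}}\right).$$

The association and the covariances may depend on time and on all the fading. Intracell interference is removed for free. The class therefore covers linear coordinated beamforming and per-cell DPC whenever intercell interference is treated as Gaussian noise.

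**Theorem 4.** For all $B\ge2$, $M\ge1$ and $L<K$, there are path gains for which some point of $\mathcal C_{\rm NM}(M,P)$ is not achieved by any noise-treating scheme with $L$ antennas per BS and power $P$.

*Proof.* See Appendix E.

Rounding the interference thus reduces the worst-case dependence on the number of users from linear to logarithmic.

## VI. Concluding Remarks

This paper compares LS-MIMO with the information-theoretic limit of network MIMO. The scaling $BM$ proposed in [1] remains correct for the whole capacity region, up to a constant and a factor $\log B$. For any fixed fraction of the region, it is correct up to a constant. Coordinated beamforming alone does not attain the whole region with this scaling.

Three questions remain open. We do not know whether some factor growing with $B$ is necessary for exact inclusion. We also do not know whether the term $\log K$, which pays for multiuser diversity, can be removed, or whether Theorem 2 holds with local CSI.

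## Appendix A: Proof of Lemma 2

There are at most $\Lambda$ boosted users. For the regular users, put

$$t_0=\max(s,1),\qquad t_1=12B\max(s,D_0).$$

Then $t_1\ge120$ and $1\le t_1/t_0\le12BD_0$. A regular user with $s\in J_k$ has $\alpha_k\ge t_0$ and $\sigma_k\le t_1/2$.

Let $S$ be the set of such users with $\alpha_k>t_1$. Each of them satisfies

$$R_k\ge\alpha_k-t_1/2,\qquad \log(1+u_k\rho_k2^{-t_1})\le\alpha_k-t_1+1 .$$

Applying (3) at $t_1$ gives $|S|(t_1/2-1)\le Nt_1$. Hence $|S|\le3N$.

For the remaining users, let $F(t)$ be the sum of $R_k$ over the strong users with $\alpha_k\le t$. These users have $\rho_k\le2^t$, so (3) gives

$$F(t)\le Nt+\Lambda\log e=Nt+2\bar N .$$

Since $1/\alpha=1/t_1+\int_\alpha^{t_1}t^{-2}dt$,

$$\sum_{t_0\le\alpha_k\le t_1}\frac{R_k}{\alpha_k}\le\frac{F(t_1)}{t_1}+\int_{t_0}^{t_1}\frac{F(t)}{t^2}\,dt\le N+N\ln(12BD_0)+2\bar N .$$

Using $\tau_k\le2R_k/\alpha_k$ for these users and adding the three contributions,

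$$\sum_{k:\,s\in J_k}\tau_k\le\big(10.4+2\ln(12BD_0)\big)N+5.4\log K .$$

The coefficient of $N$ is below $20$ at $B=2$, and its derivative with respect to $\log B$ is below $2$. It is therefore at most $20\log B$. ∎

## Appendix B: Proof of Theorem 1

Normalize $P=1$, so that $\beta_{kb}=\rho_{kb}$. Let $b(k)$ be the strongest BS of user $k$. The hypothesis implies $L\ge7m+1$, and the definition of $m$ implies $\Lambda\le m/4$.

### 1) Schedules

The windows are intervals, so the constraints of Lemma 2 form an interval matrix, which is totally unimodular. Hence $(\tau_k)$ is a convex combination of 0–1 vectors satisfying the same constraints.

We time-share among these schedules and keep the weak users always active. In each schedule, every point lies in at most $m$ active windows. It suffices to show that, in each schedule, an active user achieves

$$\log(1+u_k\rho_k)\ \text{ if it is weak or boosted},\qquad \frac{\alpha_k+R_k}{2}\ \text{ if it is regular}. \tag{4}$$

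Indeed, $\tau_k(\alpha_k+R_k)/2\ge R_k$ for a regular user. From now on we fix a schedule and consider only active users.

### 2) Beams

Order the users with the weak and top users first, followed by the deep users in increasing order of $D_k$. Write $j\prec k$ if $j$ comes before $k$. Define a set $\mathcal N_k$ as follows.

- If $k$ is weak or top, $\mathcal N_k$ is the set of top users other than $k$.
- If $k$ is deep, $\mathcal N_k$ is the set of strong users $j\prec k$ with $\alpha_j\ge D_k$.

In the first case the windows of the users in $\mathcal N_k$ contain $0$, and in the second they contain $D_k$. Thus $|\mathcal N_k|\le m$.

Let $\boldsymbol\Pi_{kb}$ be the projection onto the orthogonal complement of $\{\mathbf h_{jb}:j\in\mathcal N_k\}$, and put

$$\mathbf v_{kb}=\frac{\boldsymbol\Pi_{kb}\mathbf h_{kb}}{\|\boldsymbol\Pi_{kb}\mathbf h_{kb}\|^2}.$$

Then $\mathbf h_{kb}^{\sf H}\mathbf v_{kb}=1$, and $\mathbf h_{jb}^{\sf H}\mathbf v_{kb}=0$ for $j\in\mathcal N_k$. For every other $j\ne k$, the beam $\mathbf v_{kb}$ is independent of $\mathbf h_{jb}$. For such $j$,

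$$\mathbb E|\mathbf h_{jb}^{\sf H}\mathbf v_{kb}|^2=\mathbb E\|\mathbf v_{kb}\|^2=\frac1{L-|\mathcal N_k|-1}\le\frac1{6m}. \tag{5}$$

### 3) Encoding

Let $d_k\sim\mathcal{CN}(0,1)$ be the current symbol of an i.i.d. Gaussian codebook for user $k$. Put

$$q_k=\begin{cases}\frac94u_k,&k\text{ weak},\\[2pt] \frac94\max(1,u_k),&k\text{ top},\\[2pt] 2^{-D_k},&k\text{ deep}.\end{cases}$$

For a deep user, also put $\Delta_k^2=2^{-D_k}/B$.

BS $b$ forms $\tilde{\mathbf x}_b=\sum_k\mathbf v_{kb}t_{kb}$ in the order above, where

$$t_{kb}=\mathbb 1\{b=b(k)\}\sqrt{q_k}\,d_k+e_{kb}.$$

Here $e_{kb}=0$ unless $k$ is deep. For a deep user $k$, the BS first computes the interference it has created so far:

$$\xi_{kb}=\mathbf h_{kb}^{\sf H}\sum_{j\prec k}\mathbf v_{jb}t_{jb}.$$

It rounds the real and imaginary parts of $\xi_{kb}$ up or down to multiples of $\Delta_k$, using fresh randomness so that the rounding is unbiased. Write the result as $\Delta_k\ell_{kb}$, with $\ell_{kb}$ a Gaussian integer, and set

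$$e_{kb}=\Delta_k\ell_{kb}-\xi_{kb}.$$

Given the fading, all data symbols and all earlier roundings, $e_{kb}$ has mean zero and variance at most $\Delta_k^2/2$. Consequently, given $\mathbf H$, the variables $d_k$ and $e_{kb}$ are pairwise uncorrelated, and

$$\mathbb E\big[|t_{kb}|^2\mid\mathbf H\big]\le w_{kb}:=\mathbb 1\{b=b(k)\}\,q_k+\mathbb 1\{k\text{ deep}\}\,\Delta_k^2/2 .$$

### 4) Power

A deep user has $\alpha_k\ge\sigma_k\ge D_k+1$. So, for any $s\ge0$, all deep users with $D_k\in[s,s+1)$ have $s+1$ in their windows, and there are at most $m$ of them. For a deep user, $\sum_bw_{kb}=\frac32 2^{-D_k}$. Summing a geometric series gives

$$\sum_{k\text{ deep}:\,D_k\ge s}\ \sum_bw_{kb}\le3m\,2^{-s}. \tag{6}$$

The weak and top users contribute at most $\frac94(\Lambda+m)\le\frac{45}{16}m$ to $\sum_{k,b}w_{kb}$. By (6) with $s=D_0\ge5$, the total is at most $3m$.

Put $p_b=\sum_k\|\mathbf v_{kb}\|^2w_{kb}$ and $\bar p_b=\mathbb Ep_b$. By (5),

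$$\sum_b\bar p_b\le\tfrac12. \tag{7}$$

BS $b$ transmits $\mathbf x_b=\sqrt{c_b}\,\tilde{\mathbf x}_b$, where $c_b=\min(1,2\bar p_b/p_b)$ and $c_b=1$ if $p_b=0$. This factor depends only on the BS's own channels. In every fading state, the total power is at most $\sum_bc_bp_b\le1$. Moreover,

$$\mathbb E[1/c_b]\le\tfrac32 .$$

### 5) Received signals

User $k$ receives

$$y_k=\sqrt{\rho_kq_kc_{b(k)}}\;d_k+I_k+\eta_k+z_k .$$

Here $I_k=\sum_b\sqrt{\rho_{kb}c_b}\,\Delta_k\ell_{kb}$ if $k$ is deep, and $I_k=0$ otherwise.

The leakage $\eta_k$ comes from the beams that are neither nulled nor rounded at user $k$. For a weak user, these are the beams of all other users. For a strong user, they are the beams of the deep users $j$ with $D_j>\alpha_k$.

Given $\mathbf H$, the leakage is uncorrelated with $d_k$. Its conditional power is at most

$$V_k=\sum_b\rho_{kb}\sum_j|\mathbf h_{kb}^{\sf H}\mathbf v_{jb}|^2w_{jb},$$

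where $j$ runs over the leaking users.

For a weak user, (5) and (7) give $\mathbb EV_k\le\rho_k/2\le\frac12$. For a strong user, (5) and (6) give $\mathbb EV_k\le\rho_k2^{-\alpha_k}/2\le\frac12$.

For a Gaussian input and uncorrelated noise, linear estimation gives

$$I(d_k;y_k-I_k\mid\mathbf H)\ge\mathbb E\log\Big(1+\frac{\rho_kq_kc_{b(k)}}{1+V_k}\Big).$$

The function $x\mapsto\log(1+ae^{-x})$ is convex and decreasing. Also,

$$\mathbb E\ln\frac{1+V_k}{c_{b(k)}}\le\ln\mathbb E[1+V_k]+\ln\mathbb E[1/c_{b(k)}]\le\ln\tfrac94 .$$

Jensen's inequality therefore yields

$$I(d_k;y_k-I_k\mid\mathbf H)\ge\log\big(1+\tfrac49\rho_kq_k\big). \tag{8}$$

### 6) Rates

All operations are memoryless and the codebooks are i.i.d. By the usual random-coding argument, user $k$ achieves $I(d_k;y_k\mid\mathbf H)$. For weak and top users $I_k=0$, and (8) gives (4).

Let $k$ be deep. It belongs to no set $\mathcal N_j$ with $j\prec k$. So (5) and (7) give $\mathbb E|\xi_{kb}|^2\le\frac12$, and hence

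$$\mathbb E|\ell_{kb}|^2\le\frac1{2\Delta_k^2}+\frac12 .$$

Add to $\ell_{kb}$ an independent variable uniform on the centered unit square, and apply the Gaussian maximum-entropy bound. Since $\Delta_k^{-2}\ge64$,

$$H(\ell_{kb})\le\log\Big(\pi e\big(\mathbb E|\ell_{kb}|^2+\tfrac16\big)\Big)\le\log\frac{\pi e}{\Delta_k^2}\le D_k+D_0\le2D_k .$$

Revealing $\ell_{k1},\dots,\ell_{kB}$ to the receiver raises the mutual information by at most their entropy, and lets it subtract $I_k$. By (8),

$$\begin{aligned}
I(d_k;y_k\mid\mathbf H)&\ge\log\big(1+\tfrac49\rho_k2^{-D_k}\big)-2BD_k\\
&\ge\alpha_k-D_k-\log\tfrac94-2BD_k\\
&\ge\alpha_k-3BD_k=\frac{\alpha_k+R_k}2 .
\end{aligned}$$

This proves (4) for all users. ∎

## Appendix C: Proof of Theorem 2 and Corollary 1

Suppose each user $k$ is assigned to a BS $b(k)$, not necessarily its strongest, and write $\beta_k=\beta_{kb(k)}$. For powers $p_k$ and a set $S$ of users in one cell, define

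$$f(S)=\mathbb E\log\det\Big(\mathbf I_{L'}+\sum_{k\in S}p_k\beta_k\mathbf h_k\mathbf h_k^{\sf H}\Big),$$

where the $\mathbf h_k$ are independent $\mathcal{CN}(\mathbf 0,\mathbf I_{L'})$ vectors. Lemma 3 bounds $f$ from below. Lemma 4 shows that $f$ is nearly achievable in all cells at once. We then construct the assignment.

**Lemma 3.** Let $\mu\ge1$ be an integer and $L'\ge2\mu-1$. Let $a_k>0$ and $p_k=8a_k/(\beta_kL')$. For every $S$ there is an $s\ge0$ such that

$$f(S)\ge\frac{\mu s}2+\sum_{k\in S}\log(1+a_k2^{-s}).$$

*Proof.* Take any $\pi_k\in(0,1]$ with $\sum_{k\in S}\pi_k\le\mu$. There is a random set $A\subseteq S$, independent of the fading, with $|A|\le\mu$ and $\mathbb P(k\in A)=\pi_k$.

By concavity of $\log\det$, the value $f(S)$ is at least the mean log-determinant for the users in $A$ with powers $p_k/\pi_k$. This in turn is at least the mean sum of their ZF rates.

Each ZF gain is distributed as $\Gamma_n$ for some $n\ge L'-\mu+1\ge L'/2$. Using $\exp(\mathbb E\ln\Gamma_n)\ge n/2$ and Jensen's inequality,

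$$f(S)\ge\sum_{k\in S}\pi_k\log(1+2a_k/\pi_k).$$

If $|S|\le\mu$, take $\pi_k=1$ and $s=0$.

Otherwise, choose $\nu>0$ so that the numbers $\pi_k=\min(1,2a_k/\nu)$ sum to $\mu$, and put $2^s=\lambda=1+\nu$. It suffices to show that

$$\pi_k\Big[\log(1+2a_k/\pi_k)-\tfrac12\log\lambda\Big]\ge\log(1+a_k/\lambda).$$

If $2a_k\le\nu$, the left side equals $a_k\log(1+\nu)/\nu\ge(a_k/\lambda)\log e$, which is enough. If $2a_k>\nu$, then $\sqrt\lambda\le1+a_k$, and so $(1+2a_k)/\sqrt\lambda\ge1+a_k/\lambda$. ∎

**Lemma 4.** Let $r\ge2$ be an integer, $L\ge(r-1)L'$ and $\sum_kp_k\le P'$. If $R(S)\le f(S)$ for every $S$ contained in one cell, then $(1-1/r)R\in\mathcal C_{\rm LSM}(L,P')$.

*Proof.* At each BS, form $r-1$ panels of $L'$ antennas, and let $\omega=\exp(2\pi\sqrt{-1}/r)$. Let $\Phi$ be the map on fading states that multiplies the channel from panel $i$ of BS $b(k)$ to user $k$ by $\omega^i$, for all $k$ and $i$. It leaves all cross-cell channels unchanged. It preserves the fading law, and $\Phi^r$ is the identity.

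Suppose first that $r$ slots have the states $\mathbf H,\Phi\mathbf H,\dots,\Phi^{r-1}\mathbf H$. Let each BS repeat the same vector in all of them. The intercell interference is then constant over these slots. For $i=1,\dots,r-1$, user $k$ computes

$$\frac1{\sqrt r}\sum_{t=0}^{r-1}\omega^{it}y_k(t)=\sqrt{r\beta_k}\;\mathbf h_{k,i}^{\sf H}\mathbf x_{b(k),i}+z_{k,i},$$

where the subscript $i$ denotes the panel and $z_{k,i}\sim\mathcal{CN}(0,1)$.

Each cell thus obtains $r-1$ isolated $L'$-antenna broadcast channels in $r$ slots. Split the cell's power equally among its panels. The gain $r$ more than compensates for the split. By Section III-A, DPC achieves each vertex of the polymatroid $f$ on each panel, with per-state rates that are continuous in the state.

Exact matches have probability zero, so we quantize the states as in [9]. Outside a set of arbitrarily small probability, partition the state space into finitely many families $E,\Phi E,\dots,\Phi^{r-1}E$ of sets of small diameter. The sets in a family are equiprobable. By the law of large numbers, all but a vanishing fraction of the slots in these sets can be grouped into matching $r$-tuples.

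The BSs design their codes for one representative of each $E$. The mismatch adds a disturbance whose power $\eta$ tends to zero with the diameter. A Costa rate [18] is bounded below by $h(U\mid\text{known interference})-h(U-\gamma Y)$, where $U$ is the auxiliary variable, $Y$ the output and $\gamma$ Costa's scaling. By the Gaussian entropy bound, the disturbance lowers it by at most $2\log(1+\sqrt\eta)$. Refining the partition proves the lemma. ∎

### The assignment

Fix $R\in\mathcal C_{\rm NM}(M,P)$, the numbers $u_k$ of Lemma 1, and $0<\delta<1/2$. Discard the users with $R_k=0$. Define $s_{kb}\in[-\infty,\infty)$ by

$$s_{kb}=\log\frac{u_k\rho_{kb}}{2^{(1-\delta)R_k}-1}.$$

Put $\theta_{kb}=s_{kb}+\delta R_k$ if $s_{kb}\ge0$, and $\theta_{kb}=0$ otherwise.

Given $S$, apply (2) with $s_b=\max_{k\in S}\theta_{kb}$. Since $s_b\ge s_{kb}$ for all $k\in S$ and all $b$, each logarithm in (2) is at most $(1-\delta)R_k$. Hence

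$$R(S)\le\sum_bf_b(S),\qquad\text{where } f_b(S)=\frac M\delta\max_{k\in S}\theta_{kb}.$$

Each $f_b$ is nondecreasing and submodular. The polymatroid of a sum of such functions is the sum of their polymatroids [19, Ch. 44]. Therefore $R=\sum_bR^{(b)}$, where $R^{(b)}\ge0$ and $R^{(b)}(S)\le f_b(S)$ for all $S$. In particular, $R_k^{(b)}=0$ whenever $\theta_{kb}=0$.

Regard user $k$ as a job of size $R_k$, and the pairs $(b,i)$ with $i\in\mathbb Z$ as machines. Place the fraction $R_k^{(b)}/R_k$ of job $k$ on the machine $(b,i)$ with $2^i\le\theta_{kb}<2^{i+1}$. This machine has fractional load at most $M2^{i+1}/\delta$. Each job on it has size $R_k\le\theta_{kb}/\delta<2^{i+1}/\delta$.

We now use the rounding theorem of Lenstra, Shmoys and Tardos [20]. It converts a fractional assignment into an integral one within its support, raising each machine's load by at most the largest job size in that machine's support. The result assigns each user to one BS $b(k)$, with load at most $4M2^i/\delta$ on machine $(b,i)$.

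Summing over $2^i\le s$, the users of BS $b$ with $\theta_{kb}\le s$ have total rate at most $8Ms/\delta$.

Put $a_k=u_k\rho_{kb(k)}$. A user with $\theta_{kb(k)}>s$ satisfies

$$\log(1+a_k2^{-s})\ge\log\big(1+a_k2^{-s_{kb(k)}}\big)-\delta R_k=(1-2\delta)R_k .$$

Combining the two cases, for every $S$ in one cell and every $s\ge0$,

$$(1-2\delta)R(S)\le\frac{8M}\delta s+\sum_{k\in S}\log(1+a_k2^{-s}). \tag{9}$$

### Proof of Theorem 2

Take

$$\delta=\varepsilon/3,\qquad r=\lceil1/\delta\rceil,\qquad\mu=\lceil16M/\delta\rceil,\qquad L'=\lfloor L/(r-1)\rfloor .$$

Then $L'\ge\delta L-1$. The first hypothesis gives $L'\ge2\mu-1$ and $L'\ge0.99\,\delta L$.

By (9) and Lemma 3, $(1-2\delta)R(S)\le f(S)$ in every cell. The powers of Lemma 3 satisfy

$$\sum_kp_k=\frac{8P\sum_ku_k}{L'}\le\frac{8\Lambda P}{0.99\,\delta L}\le\frac{35\bar NP}{\varepsilon L}\le P'.$$

Lemma 4 now achieves $(1-1/r)(1-2\delta)R\ge(1-\varepsilon)R$. ∎

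### Proof of Corollary 1

Take $\delta=1/4$ and divide (9) by $128$. Concavity of the logarithm gives

$$\frac{R(S)}{256}\le\frac{Ms}4+\sum_{k\in S}\log\Big(1+\frac{a_k}{128}2^{-s}\Big).$$

Apply Lemma 3 with $\mu=\lceil M/2\rceil$, $L'=M$ and $a_k/128$ in place of $a_k$. Then apply Lemma 4 with $r=2$. The achieved rate vector is $R/512$, and the power is at most $\Lambda P/(16M)\le\bar NP/M$. ∎

## Appendix D: Proof of Theorem 3

In both parts, all path gains equal 1.

**First inequality.** We may assume $L<N$. Take $K=N$ and let $P\to\infty$. With ZF, network MIMO gives every user $\log P-O(1)$ bits. So the LS-MIMO system achieves a common rate $R_*\ge(1-\varepsilon)\log P-O(1)$. Let $R_{jb}$ be the rate of the part of message $j$ held by BS $b$.

Fix a BS $b$ and a set $S$ of $L$ users. Let $\mathbf H_S$ be the $L\times L$ matrix with rows $\mathbf h_{kb}^{\sf H}$, $k\in S$. Give a receiver the following:

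- the outputs $\mathbf y_S$, the fading and all encoder randomness;
- the messages held by the BSs $b'\ne b$ for users outside $S$;
- the noises $\nu_j=z_j-\mathbf h_{jb}^{\sf H}\mathbf H_S^{-1}\mathbf z_S$ for $j\notin S$, in every slot.

This receiver decodes the messages of $S$. It then knows the signals of all BSs $b'\ne b$ and obtains $\mathbf H_S\mathbf x_b+\mathbf z_S$. Using the $\nu_j$, it reconstructs every $y_j$ and decodes the remaining messages. Fano's inequality gives, per slot,

$$LR_*+\sum_{j\notin S}R_{jb}\le h(\mathbf y_S\mid\mathbf H)-h(\mathbf z_S\mid\boldsymbol\nu,\mathbf H)\le L\log P+O(1).$$

The last step holds because $I(\mathbf z_S;\boldsymbol\nu\mid\mathbf H)$ is finite and does not depend on $P$.

Averaging over $b$ and letting $P\to\infty$ gives

$$(1-\varepsilon)\Big(L+\frac{N-L}B\Big)\le L,$$

which is the first inequality.

**Second inequality.** Take $K=1$ and let $P\to0$. Network MIMO achieves $\mathbb E\log(1+P\Gamma_N)\sim NP\log e$.

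In the LS-MIMO system, the BS signals are independent given the fading and the codebooks, so their received variances add. The rate is therefore at most

$$GP\log e\cdot\mathbb E\max_b\|\mathbf h_{1b}\|^2\le2GP(L+\log B),$$

where the maximum is bounded as in Lemma 1. Since $(\log e)/2>0.7$, the claim follows. ∎

## Appendix E: Proof of Theorem 4

Normalize $P=1$ and index the users by $k=0,\dots,K-1$. Let $\theta=4K$, $A_k=\theta^k$ and $A_{-1}=0$. Take

$$\beta_{01}=2^T,\qquad\beta_{k2}=2^{TA_k},\qquad\beta_{k1}=2^{TA_k/2}\quad(k\ge1),$$

with all other gains zero. Constants implied by $O(\cdot)$ do not depend on $T$.

**Network MIMO.** Put $p_k=1/K$ in (1). If $j$ is the largest element of $S$, the mean of the right side of (1) is at least $TA_j-O(1)$. By telescoping, the rates $R_k=T(A_k-A_{k-1})-O(1)$ are achievable. They satisfy

$$\sum_k\frac{R_k}{TA_k}=K-\frac{K-1}\theta-O(1/T). \tag{10}$$

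**Noise-treating schemes.** Let $\lambda$ be the least eigenvalue of $\sum_{k\ge1}\mathbf h_{k1}\mathbf h_{k1}^{\sf H}$. Since $K-1\ge L$, we have $\lambda>0$ almost surely. The variable

$$X=\log\Big(2+\frac1\lambda+\max_{k,b}\|\mathbf h_{kb}\|^2\Big)$$

has finite mean. In every slot, $r_k\le TA_k+O(X)$ for all $k$.

If user 0 is not served by BS 1, or if $\operatorname{tr}\mathbf Q_0\le2^{-T}$, then $r_0=O(X)$.

Otherwise, some $k\ge1$ has $\mathbf h_{k1}^{\sf H}\mathbf Q_0\mathbf h_{k1}\ge\lambda2^{-T}/K$. If BS 2 serves this user, that interference limits its rate. If BS 1 serves it, its path gain does. Either way,

$$r_k\le TA_k/2+T+O(X).$$

In all cases, therefore,

$$\sum_k\frac{r_k}{TA_k}\le K-\frac12+\frac1\theta+\frac{O(X)}T .$$

The mean of the right side is smaller than (10) by $\frac14-O(1/T)$. For large $T$, no noise-treating scheme achieves the rates in (10). ∎
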